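\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\bMC}{\mathbf{MC}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

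\begin{document}
\title[Affine left Demazure-Lusztig operators]{Affine left Demazure-Lusztig operators and twisted motivic Chern classes in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea, Naruse and Su showed that left Demazure-Lusztig operators generate the Chern-Schwartz-MacPherson and motivic Chern classes of Schubert cells in $G/P$. We extend their recursion from points of $G/P$ to rational curves of any degree with Schubert conditions at $0$ and $\infty$, and to motivic Chern classes twisted by two arbitrary rational slopes. An additional operator, attached to the affine simple root, changes the degree. We prove that the operators generate all these motivic classes from classes of points, and we solve the recursion by a positive formula. Poincar\'e duality and a wall-crossing formula in all degrees follow.
\end{abstract}
\maketitle

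\section{Introduction}
Let $G$ be a simple, simply connected complex group of rank $r$, with a maximal torus, a Borel subgroup and a proper parabolic subgroup $T\subset B\subset P$. The flag manifold $G/P$ has Schubert cells $X_u^\circ=BuP/P$ and opposite cells $X^{v,\circ}=B^-vP/P$, indexed by the set $W^P$ of minimal coset representatives. Mihalcea, Naruse and Su \cite{MNS} proved that the left Demazure-Lusztig (DL) operators
\begin{equation}\label{E:MNS}
\frac{1+ye^{-\alpha_i}}{1-e^{-\alpha_i}}\,s_i^L-\frac{1+y}{1-e^{-\alpha_i}}\qquad(1\le i\le r)
\end{equation}
act on the motivic Chern classes $MC_y(X_u^\circ)$ as on the standard basis of a parabolic Hecke module, and so generate them from the class of a point. They also proved the analogue for Chern-Schwartz-MacPherson (CSM) classes. The right operators on $G/B$ had been treated in \cite{AM,AMSS}.

The recursion has since been extended in several ways. Koncki and Weber \cite{KW2} proved it on $G/B$ for classes twisted by a fractional line bundle, or \emph{slope}. Recursions for open (projected) Richardson varieties and affine Schubert cells were found in \cite{FGSX} for CSM classes, and by Su, Xiong and Zhong \cite{SXZ} for motivic Chern classes. There are also versions for square-zero matrices \cite{RuW} and for elliptic classes \cite{RW}.

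None of these results involves curves in $G/P$, and the quantum operators of \cite{MNS} are the linear extensions of the classical ones. For curves of positive degree, the action of affine Demazure operators on \emph{structure sheaves} is known from the theory of semi-infinite flag manifolds \cite{Kato,KNS}. Euler characteristics of differential forms on Laumon spaces were studied in type A, without Schubert conditions, in \cite{BFS}. See also \cite{CCCL} for a related action on the quantum cohomology of $T^*(G/P)$.

In this paper we prove the left recursion for curves of every degree in every $G/P$, with a Schubert condition and a slope at each end. Let $J$ index the simple reflections not in $W_P$. For $d\in\Z^J$ consider
\[ M_d(u,v)=\{f:\bP^1\to G/P\ \mid\ \deg f=d,\ f(0)\in X_u^\circ,\ f(\infty)\in X^{v,\circ}\}. \]
Pl\"ucker coordinates embed this variety in $\prod_{j\in J}\bP(V_j[z^{\pm1}])$, where the $V_j$ are the fundamental representations. We take all classes in this ambient space, equivariantly for $T$ and for the rotation of $z$.

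The affine Weyl group acts on $\cW=W^P\times\Z^J$. For $x=(u,a)$ and $x'=(v,b)$ in $\cW$, put $R(x,x')=z^aM_{b-a}(u,v)$, and form the series
\[ \bMC(x)=\sum_{x'\in\cW}MC_y(R(x,x'))\,[x'] \]
in formal symbols $[x']$. For $0\le i\le r$ define
\[ \cT_i^L(f[x'])=s_i^L(f)\,H_i[x']-(1+y)\frac{f-s_i^L(f)}{1-e^{-\alpha_i}}\,[x'], \]
where $H_i[x']=[s_ix']-(1+y)[x']$ if $s_ix'>x'$, and $H_i[x']=-y[s_ix']$ otherwise. The inequality is explained in \S\ref{ss:weyl}.

\begin{thm}[Theorem \ref{thm:rec}]\label{thm:1}
For all $x\in\cW$ and $0\le i\le r$,
\[ \cT_i^L\,\bMC(x)=\begin{cases}\bMC(s_ix)&\text{if }s_ix>x;\\ -y\,\bMC(x)&\text{if }s_ix=x;\\ -(1+y)\bMC(x)-y\,\bMC(s_ix)&\text{if }s_ix<x.\end{cases} \]
Corresponding recursions hold for CSM classes, and for motivic Chern classes twisted by any slopes $\lambda$ at $0$ and $\mu$ at $\infty$.
\end{thm}

Take $i\ne0$ and $x=(u,0)$, keep only the curves of degree zero, and replace each $[x']$ by $1$. Then $\cT_i^L$ becomes \eqref{E:MNS} and $\bMC(x)$ becomes $MC_y(X_u^\circ)$, so one recovers the main theorem of \cite{MNS}. The operator $\cT_0^L$ relates curves of different degrees.

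The set $\cW$ has no smallest element, so the recursion has no initial term. Nevertheless it generates everything from points.

\begin{thm}[Theorem \ref{thm:gen}]
For any slopes, the series attached to $(id,0)$ is a limit of series obtained by applying left DL operators to classes of torus fixed points. Every other series is obtained from it by finitely many left DL operators.
\end{thm}

We also solve the recursion. Tensoring with a line bundle shifts the slope. Hence all twisted classes are determined by the Euler characteristics of those for which $\lambda-\mu$ is ample. In that case, list the pairs $(\beta,k)$ of a positive root and an integer with $\la\mu,\beta^\vee\ra<k<\la\lambda,\beta^\vee\ra$, in the order in which a slightly perturbed segment from $\lambda$ to $\mu$ crosses the hyperplanes $\beta^\vee=k$.

\begin{thm}[Theorem \ref{thm:formula}]
If $\lambda-\mu$ is ample, the equivariant Euler characteristic of the twisted motivic Chern class of $M_d(u,v)$ equals
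\[ \sum\ \prod_{m=1}^p(1+y)(-y)^{h_m}e^{-k_m\gamma_m}. \]
The sum is over subsequences $(\beta_1,k_1),\dots,(\beta_p,k_p)$ and positive affine roots $\gamma_m=n_m\delta-u_{m-1}\beta_m$, where $u_m=us_{\beta_1}\cdots s_{\beta_m}$, such that $u_p\in vW_P$ and $\sum n_m\beta_m^\vee$ has degree $d$. The exponents are
\[ h_m=n_m\la\rho,\beta_m^\vee\ra+\tfrac12\big(\ell(u_{m-1})-\ell(u_m)-1\big)\in\Z_{\ge0}. \]
\end{thm}

Finally, Theorem \ref{thm:wall} gives Poincar\'e duality and a wall-crossing formula in all degrees, with no ampleness assumption.

The proof of the recursion takes place in rank one. The group $\mathrm{SL}_2$ attached to $\alpha_i$ preserves a union of at most four varieties $R(x,x')$, and the two Schubert conditions are automatically transversal on any equivariant compactification of this union. For the other results, we show that the product of operators along a translation fixes the series of $(id,0)$, and contracts every term in it except that of the constant map. This gives a uniqueness statement against which formulae can be tested.

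The combinatorics is that of the alcove model \cite{LP}. Sums of the same shape occur in the Chevalley formula of \cite{MNS2} (degree zero), in that of \cite{LNS} ($y=0$), and, with the $n_m$ summed out, in the formula of Ram and Yip \cite{RY}. We do not treat higher genus or more than two marked points.

\section{Preliminaries}

\subsection{The affine Weyl group}\label{ss:weyl}
Let $\Lambda$ be the weight lattice, $\omega_j$ the fundamental weights, and $W$ the Weyl group. Let $\Phi^+\supset\Phi_P^+$ be the positive roots of $G$ and of the Levi subgroup of $P$, and let $\theta$ be the highest root. The half sums of positive roots and coroots are $\rho$ and $\rho^\vee$.

The torus $\widehat T=T\times\C^*$ has character lattice $\widehat\Lambda=\Lambda\oplus\Z\delta$. We write $\bar\gamma$ for the $\Lambda$-component of $\gamma$, and we let $\delta$ pair trivially with coroots. An affine root $\gamma=\alpha+n\delta$ is positive if $n>0$, or if $n=0$ and $\alpha>0$. Its reflection is $s_\gamma(\pi)=\pi-\la\pi,\gamma^\vee\ra\gamma$, where $\gamma^\vee=\alpha^\vee$. The simple affine roots are $\alpha_0=\delta-\theta$ and $\alpha_1,\dots,\alpha_r$.

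The reflections $s_0,\dots,s_r$ generate $\Waf$. Its elements are the maps $(w,a)$, with $w\in W$ and $a$ in the coroot lattice, which fix $\delta$ and send $\pi\in\Lambda$ to $w\pi+\la\pi,a\ra\delta$. For a root $\beta$,
\begin{equation}\label{E:refl} s_{n\delta-w\beta}\,(w,a)=(ws_\beta,\,a+n\beta^\vee). \end{equation}
The semi-infinite length $\ell_\infty(w,a)=\ell(w)-2\la\rho,a\ra$ satisfies
\begin{equation}\label{E:length} \ell_\infty(s_ig)=\ell_\infty(g)+\operatorname{sign}\la g\rho,\alpha_i^\vee\ra. \end{equation}
Indeed, $-\ell_\infty(g)=\sum_{\alpha\in\Phi^+}\max\{n: g\alpha-n\delta>0\}$, and $s_i$ changes the sign of no affine root except $\pm\alpha_i$.

A \emph{slope} is a sum $\lambda=\sum_{j\in J}\lambda_j\omega_j$ with $\lambda_j\in\Q$. It is \emph{ample} if all $\lambda_j>0$. For $x=(u,a)\in\cW$ put $x\lambda=u\lambda+\la\lambda,a\ra\delta$, where $\la\lambda,a\ra=\sum\lambda_ja_j$. The map $\lambda\mapsto x\lambda$ determines $x$, so $\Waf$ acts on $\cW$ by composition. This action is transitive and commutes with the shifts $(u,a)+a'=(u,a+a')$. An element $a$ of the coroot lattice has the degree $(\la\omega_j,a\ra)_{j\in J}$, which we also denote by $a$. We put $o=(id,0)$.

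For ample $\lambda$, the sign of $\la x\lambda,\alpha_i^\vee\ra$ is independent of $\lambda$. We write $s_ix>x$ if it is positive and $s_ix<x$ if it is negative. It is zero exactly when $s_ix=x$.

From now on we use the notation
\[ t=-y,\qquad \zeta^\gamma=e^{-\gamma},\qquad \zeta_i=\zeta^{\alpha_i},\qquad q=\zeta^\delta. \]
Scalars are extended to the domain $\mathcal A=\Z[t^{\pm1/2}][\widehat\Lambda_\Q]$ when needed.

\subsection{Twisted motivic Chern classes}
For motivic Chern classes we refer to \cite{BSY,AMSS,FRW}, and for equivariant CSM classes to \cite{Ohm}. Let $Z$ be a smooth, locally closed, $\widehat T$-stable subvariety of a smooth projective variety $Y$. Choose an equivariant \emph{log compactification}: a smooth projective $\overline Z$ with a morphism $\varphi:\overline Z\to Y$ extending the inclusion, such that $\overline Z\setminus Z=\bigcup D_k$ is a simple normal crossing divisor. Put $L_k=\cO(-D_k)$. Line bundles of invariant divisors always carry their natural linearization.

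Let $\Delta$ be an invariant $\Q$-divisor on $Y$ whose support misses $Z$. The twisted class of Koncki and Weber is
\begin{equation}\label{E:twisted}
MC_y(Z;\Delta)=\varphi_*\Big(\cO(\lceil\varphi^*\Delta\rceil)\cdot\lambda_y(T^*\overline Z)\prod_k\frac{(1-t)L_k}{1-tL_k}\Big).
\end{equation}
It is a polynomial in $t$, and it does not depend on $\overline Z$ \cite[Cor.~4.6]{KW1}. For a smooth invariant divisor $\iota:F\hookrightarrow\overline Z$, the conormal sequence gives
\begin{equation}\label{E:divisor}
\iota_*\lambda_y(T^*F)=\lambda_y(T^*\overline Z)\,\frac{1-\cO(-F)}{1-t\,\cO(-F)}.
\end{equation}
Denominators are expanded as power series in $t$. By inclusion-exclusion, $MC_y(Z;0)=MC_y(Z)$. Similarly, $\csm(Z)=\varphi_*\big(c(T\overline Z)/\prod_k(1+D_k)\big)$.

Suppose that the action of $\widehat T$ extends to a reductive group with maximal torus $\widehat T$. A reflection $s$ then induces a ring automorphism $s^L$ of equivariant K-theory and cohomology. It acts on characters by $s$, fixes the classes linearized for the whole group, and commutes with equivariant pull-backs and push-forwards. At fixed points, $(s^Lf)|_p=s(f|_{sp})$. See \cite{MNS}.

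\subsection{Spaces of rational curves}
Let $\mathbb X=\prod_{j\in J}\bP(V_j[z^{\pm1}])$, where $z$ has weight $\delta$. It is the union of the finite dimensional $\widehat T$-stable products of projective spaces $Y\subset\mathbb X$. Put $\mathbb K=\varinjlim K_{\widehat T}(Y)\otimes\mathcal A$, and define equivariant homology in the same way.

An integral slope $\omega$ gives a line bundle $\cO(\omega)$. By the projective bundle theorem, \emph{a class $f\in\mathbb K$ is determined by the Euler characteristics $\chi(\cO(\omega)\cdot f)$ for all sufficiently ample $\omega$}. In particular $\mathbb K$ is torsion free. By localization, $K_T(G/P)$ embeds in $\mathbb K$.

Let $\mathcal M\subset\mathbb X$ consist of those $f=([f_j])$ such that, for each $z\in\C^*$, the vectors $f_j(z)$ are nonzero and define a point of $G/P\subset\prod\bP(V_j)$. This set is stable under $G[z^{\pm1}]\rtimes\C^*$; compare \cite{FM}. If $a_j$ and $b_j$ are the lowest and highest exponents in $f_j$, then $f$ extends to a map $\bP^1\to G/P$ of degree $b-a$. Hence $\mathcal M$ is the disjoint union of the locally closed subvarieties
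\[ R(x,x')=z^aM_{b-a}(u,v),\qquad x=(u,a),\quad x'=(v,b). \]
They are empty unless $b\ge a$. The variety $R(x,x)$ is a fixed point $p_x$, whose components are the weight lines of weights $x\omega_j$.

Each $R(x,x')$ is smooth. Indeed, the space of maps of given degree is smooth because $T(G/P)$ is globally generated. Evaluation at $(0,\infty)$ is $G$-equivariant, and it is transversal to $X_u^\circ\times X^{v,\circ}$ because $\mathfrak b\oplus\mathfrak b^-$ and the diagonal span $\mathfrak g\oplus\mathfrak g$.

Let $\sigma_{x,j}$ be the section of $\cO(\omega_j)$ given by the coefficient of weight $x\omega_j$, and put $\Delta_x^\lambda=\sum_j\lambda_j\dv\sigma_{x,j}$. By Lemma \ref{lem:rankone}(a) below, $\sigma_{x,j}$ and $\sigma_{x',j}$ have no zeros on $R(x,x')$. For slopes $\lambda,\mu$ we define the normalized twisted classes and their Euler characteristics:
\begin{align*}
MC^{\lambda,\mu}(x,x')&=\zeta^{x\lambda-x'\mu}\,MC_y\big(R(x,x');\Delta_x^\lambda-\Delta_{x'}^\mu\big)\in\mathbb K,\\
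\chi^{\lambda,\mu}(x,x')&=\chi\big(MC^{\lambda,\mu}(x,x')\big)\in\mathcal A.
\end{align*}
We collect them in the formal series
\[ \bMC^{\lambda,\mu}(x)=\sum_{x'}MC^{\lambda,\mu}(x,x')[x'],\qquad \xi_x=\xi_x^{\lambda,\mu}=\sum_{x'}\chi^{\lambda,\mu}(x,x')[x']. \]
Since $\cO(\omega_j)=\zeta^{x\omega_j}\cO(\dv\sigma_{x,j})$, for integral $\omega$ we have
\begin{equation}\label{E:shiftslope}
\cO(\omega)\cdot MC^{\lambda,\mu}=MC^{\lambda+\omega,\mu}=MC^{\lambda,\mu-\omega}.
\end{equation}
Put $Q^a[x']=[x'+a]$. Multiplication by $z^a$ is a $\widehat T$-equivariant automorphism of $\mathbb X$, so
\begin{equation}\label{E:transl} \xi_{x+a}=q^{\la\lambda-\mu,a\ra}Q^a\xi_x. \end{equation}

\section{Left Demazure-Lusztig operators and rational curves}
In this section we define the operators for arbitrary slopes and prove the recursion.

\subsection{Reduction to rank one}
Fix $0\le i\le r$. Let $G_i\subset G[z^{\pm1}]\rtimes\C^*$ be generated by $\widehat T$ and the root subgroups $U_{\pm\alpha_i}=\exp(\C e_{\pm\alpha_i})$, where $e_{\pm\alpha_0}=z^{\pm1}e_{\mp\theta}$. It is connected and reductive, of semisimple rank one.

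The components of $p_x$ are extremal weight lines. Thus $G_ip_x$ is a point if $s_ix=x$. If $s_ix>x$, it is a projective line on which $p_x$ is fixed by $U_{\alpha_i}$ and $p_{s_ix}$ by $U_{-\alpha_i}$, and on which $\cO(\omega_j)$ has degree $\la x\omega_j,\alpha_i^\vee\ra$.

Grade $V_j[z^{\pm1}]$ by the linear form on $\widehat\Lambda_\Q$ which is $0$ on $\alpha_i$ and $1$ on the other simple affine roots. The graded pieces are finite dimensional $G_i$-modules. For $f\in\mathbb X$, let $\low(f)$ and $\high(f)$ be the points given by the lowest, respectively highest, nonzero graded components of the $f_j$. Both operations are $G_i$-equivariant.

\begin{lem}\label{lem:rankone}
(a) If $f\in R(x,x')$, then $\low(f)\in U_{\alpha_i}p_x$ and $\high(f)\in U_{-\alpha_i}p_{x'}$.

(b) Put $\Gamma=G_ip_x$ and $\Gamma'=G_ip_{x'}$. The set
\[ \cN=\{f\in\mathcal M:\low(f)\in\Gamma,\ \high(f)\in\Gamma'\} \]
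is a smooth, locally closed, $G_i$-stable subvariety of $\mathbb X$. The map $(\low,\high):\cN\to\Gamma\times\Gamma'$ is a morphism, and $R(x,x')$ is the preimage of $U_{\alpha_i}p_x\times U_{-\alpha_i}p_{x'}$.
\end{lem}

\begin{proof}
(a) Let $x=(u,a)$. As $G\to G/P$ is smooth, the formal germ of the curve at $0$ is $g(z)uP$, with $g\in G[[z]]$ and $g(0)$ in the unipotent radical of $B$. So $f_j$ is a unit of $\C[[z]]$ times $g(z)\cdot z^{a_j}v_j$, where $v_j\in V_j$ has weight $u\omega_j$. We may write $g=\exp(ce_{\alpha_i}+g')$, where $g'$ is a sum of terms of positive degree. Since $z$ also has positive degree, $\low(f)=\exp(ce_{\alpha_i})p_x$. The same argument applies at $\infty$, with $G[[z^{-1}]]$ and $B^-$.

(b) The cells $U_{\alpha_i}p_x$, for $x\in\cW$, are pairwise disjoint, and so are the cells $U_{-\alpha_i}p_{x'}$. So (a) gives the claim about preimages, and shows that $\cN$ is a union of at most four varieties $R(\cdot,\cdot)$. On $\cN$ the maps $\low$ and $\high$ are given by fixed linear projections. The preimage of the product of the open cells is therefore open in $\cN$, and we know that it is smooth and locally closed in $\mathbb X$. That product meets every $G_i$-orbit in $\Gamma\times\Gamma'$, so the $G_i$-translates of its preimage cover $\cN$.
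\end{proof}

\subsection{The recursion}
For $x\in\cW$ and a slope $\lambda$, put $n=\la x\lambda,\alpha_i^\vee\ra$ and define
\begin{equation}\label{E:table}
\begin{array}{c|ccc}
&c_i(x)&\phi_i^\lambda(x)&\psi_i^\lambda(x)\\ \hline
s_ix>x&1&\lceil n\rceil-n&\lfloor n\rfloor+1-n\\
s_ix<x&t&\lfloor n\rfloor+1-n&\lceil n\rceil-n\\
s_ix=x&t&0&0
\end{array}
\end{equation}
The numbers $\phi,\psi$ lie in $[0,1]$, and $\psi_i^\lambda(x)=\phi_i^{-\lambda}(s_ix)$. Fix slopes $\lambda,\mu$. On series with coefficients in $\mathbb K$ or $\mathcal A$, tensored with the fraction field of $\mathcal A$, define
\begin{align*}
\Sigma_i^\mu(f[x'])&=s_i^L(f)\Big(c_i(x')(1-\zeta_i)[s_ix']+(1-t)\zeta_i^{\psi_i^\mu(x')}[x']\Big),\\
\cT^L_{i,x}&=\frac{\Sigma_i^\mu-(1-t)\zeta_i^{\phi_i^\lambda(x)}}{1-\zeta_i}.
\end{align*}
These operators commute with $\chi$, $q$, $Q^a$ and multiplication by $\cO(\omega)$. They do not change when $x$ is shifted, or when an integral slope is added to $\lambda$.

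For $\lambda=\mu=0$, the operator $\cT^L_{i,x}$ equals $\cT_i^L+1+y$ if $s_ix<x$, and $\cT_i^L$ otherwise. So the next result contains Theorem \ref{thm:1}.

\begin{thm}\label{thm:rec}
Let $0\le i\le r$ and $x,x'\in\cW$.

(a) For all slopes $\lambda,\mu$,
\[ \cT^L_{i,x}\,\bMC^{\lambda,\mu}(x)=c_i(x)\,\bMC^{\lambda,\mu}(s_ix). \]

(b) With $\delta_i=(id-s_i^L)/\alpha_i$,
\[ \csm(R(s_ix,x'))=s_i^L\,\csm(R(x,s_ix'))-\delta_i\,\csm(R(x,x')). \]
\end{thm}

\begin{proof}
Write $s$ for both $s_i$ and $s_i^L$. Let $\cN$ be as in Lemma \ref{lem:rankone}, inside a $G_i$-stable $Y\subset\mathbb X$. Resolving the closure of the graph of $(\low,\high)$, we get a $G_i$-equivariant log compactification $\overline\cN$, with boundary $D=\bigcup D_k$, and a morphism
\[ (\low,\high,\varphi):\overline\cN\to\Gamma\times\Gamma'\times Y. \]
If $\Gamma$ is a line, let $x_0<x_1=sx_0$ index its fixed points, and put $F=\low^{-1}(p_{x_0})$. If $\Gamma'$ is a line, with fixed points $x_0'<x_1'$, put $F'=\high^{-1}(p_{x_1'})$. We omit $F$, or $F'$, when $\Gamma$, or $\Gamma'$, is a point.

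Every intersection of components of $D$ is a smooth $G_i$-variety. Its maps to $\Gamma$ and to $\Gamma'$ are submersions. So is its map to $\Gamma\times\Gamma'$ over the open orbit, which contains $(p_{x_0},p_{x_1'})$. Thus $D+F+F'$ has simple normal crossings. It follows that $\overline\cN$, $F$, $F'$ and $F\cap F'$ are log compactifications of the varieties $R(\cdot,\cdot)$ in $\cN$.

Next we identify the twisting divisors. The linear projection defining $\low$ identifies $\varphi^*\cO(\omega_j)$ with $\low^*\cO(\omega_j)$ over $\cN$, compatibly with $\sigma_{x,j}$ and $\sigma_{sx,j}$. The same holds for $\high$. Hence
\[ \varphi^*(\Delta_x^\lambda-\Delta_{x'}^\mu)=E+\low^*(\Delta_x^\lambda|_\Gamma)-\high^*(\Delta_{x'}^\mu|_{\Gamma'}), \]
where $E$ is supported on $D$, and is unchanged if $x$ or $x'$ is reflected by $s$. With $n=\la x_0\lambda,\alpha_i^\vee\ra$, we have $\Delta_{x_1}^\lambda|_\Gamma=n\,p_{x_0}$ and $\Delta_{x_0}^\lambda|_\Gamma=n\,p_{x_1}$.

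By transversality, rounding up commutes with restriction to $F$, $F'$ and $F\cap F'$. So \eqref{E:twisted} and \eqref{E:divisor} give, for each of the pairs $(x,x')$ in question,
\begin{equation}\label{E:factor}
MC^{\lambda,\mu}(x,x')=\varphi_*\big(\Omega\cdot\low^*A_x^\lambda\cdot\high^*A'_{x'}\big).
\end{equation}
Here
\[ \Omega=\cO(\lceil E\rceil)\,\lambda_y(T^*\overline\cN)\prod_k\frac{(1-t)L_k}{1-tL_k} \]
is $G_i$-linearized, hence fixed by $s$. If $\Gamma$ is a point then $A_x^\lambda=\zeta^{x\lambda}$. Otherwise, with $L=\cO_\Gamma(-p_{x_0})$,
\[ A_{x_0}^\lambda=\zeta^{x_0\lambda}\frac{1-L}{1-tL},\qquad A_{x_1}^\lambda=\zeta^{x_1\lambda}\frac{(1-t)L^{1-\lceil n\rceil}}{1-tL}. \]
Finally $A'_{x'}=s(A_{sx'}^{-\mu})$ on $\Gamma'$, since $s$ exchanges cells and opposite cells.

We claim that
\begin{equation}\label{E:P1}
(1-t\zeta_i)\,s(A_x^\lambda)=c_i(x)(1-\zeta_i)A_{sx}^\lambda+(1-t)\zeta_i^{\phi_i^\lambda(x)}A_x^\lambda.
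\end{equation}
This is clear if $\Gamma$ is a point. Otherwise it suffices to restrict to $(p_{x_0},p_{x_1})$, where $L$ restricts to $(\zeta_i^{-1},1)$. Put $\phi=\lceil n\rceil-n$, so that $\phi_i^\lambda(x_0)=\phi$ and $\phi_i^\lambda(x_1)=1-\phi$. After division by $(\zeta^{x_0\lambda},\zeta^{x_1\lambda})$, the restrictions are
\begin{align*}
A_{x_0}^\lambda&:\Big(\frac{1-\zeta_i^{-1}}{1-t\zeta_i^{-1}},\,0\Big),&
A_{x_1}^\lambda&:\Big(\frac{(1-t)\zeta_i^{\phi-1}}{1-t\zeta_i^{-1}},\,1\Big),\\
s(A_{x_0}^\lambda)&:\Big(0,\,\frac{1-\zeta_i}{1-t\zeta_i}\Big),&
s(A_{x_1}^\lambda)&:\Big(1,\,\frac{(1-t)\zeta_i^{1-\phi}}{1-t\zeta_i}\Big).
\end{align*}
The claim follows, using $t(1-\zeta_i)(1-\zeta_i^{-1})+(1-t)^2=(1-t\zeta_i)(1-t\zeta_i^{-1})$.

Applied to $sx'$ and $-\mu$, equation \eqref{E:P1} reads
\[ (1-t\zeta_i)A'_{x'}=c_i(sx')(1-\zeta_i)\,s(A'_{sx'})+(1-t)\zeta_i^{\psi_i^\mu(x')}s(A'_{x'}). \]
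We now have two expansions of $(1-t\zeta_i)\,s(A_x^\lambda)\boxtimes A'_{x'}$. Pull them back to $\overline\cN$, multiply by $\Omega$ and push forward. By \eqref{E:factor}, writing $MC$ for $MC^{\lambda,\mu}$, we obtain
\begin{multline}\label{E:coeff}
c_i(x)(1-\zeta_i)MC(sx,x')+(1-t)\zeta_i^{\phi_i^\lambda(x)}MC(x,x')\\
=c_i(sx')(1-\zeta_i)\,s(MC(x,sx'))+(1-t)\zeta_i^{\psi_i^\mu(x')}s(MC(x,x')).
\end{multline}
The right side is the coefficient of $[x']$ in $\Sigma_i^\mu\bMC^{\lambda,\mu}(x)$. This proves (a).

For (b), we work in completed equivariant cohomology. Equation \eqref{E:factor} holds for CSM classes with $\Omega=c(T\overline\cN)/\prod(1+D_k)$ and
\[ A_{x_0}=\frac{[p_{x_0}]}{1+[p_{x_0}]},\qquad A_{x_1}=\frac1{1+[p_{x_0}]},\qquad A'_{x'}=s(A_{sx'}), \]
where $A_x=1$ on a point. As $[p_{x_0}]$ restricts to $(-\alpha_i,0)$, we find $(1+\alpha_i)s(A_x)=\alpha_iA_{sx}+A_x$. Expanding $(1+\alpha_i)s(A_x)\boxtimes A'_{x'}$ in two ways gives (b).
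\end{proof}

\begin{remark}
For $P=B$, degree zero, $i\neq0$ and $\lambda=\mu=0$, equation \eqref{E:coeff} is the recursion of \cite[\S3.1]{SXZ}, which is also proved by expanding a product in two ways. If one runs the proof above with $\cN=X_u^\circ\cup X_{s_iu}^\circ\subset G/B$ and $\Gamma'$ a point, one obtains the left recursion of \cite{KW2}.
\end{remark}

\section{Generation from classes of points}
In this section we show that the recursion determines the classes. Until Theorem \ref{thm:gen} we assume that $\nu=\lambda-\mu$ is ample.

\subsection{A bound on the weights}
For $\gamma\in\widehat\Lambda_\Q$ put $\|\gamma\|=\max_{w\in W}\la\gamma,2w\rho^\vee\ra$. This is a $\Waf$-invariant seminorm, and $\|\nu\|=\la\nu,2\rho^\vee\ra$. A series with coefficients in $\mathcal A$ is called \emph{small} if each of its monomials $\zeta^\gamma[(v,b)]$ has $b\ge0$ and $\|\gamma\|<\|\nu\|$. The next lemma is a form of the Newton polytope property of \cite{FRW,KW1}.

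\begin{lem}\label{lem:small}
We have $\chi^{\lambda,\mu}(x,x)=\zeta^{x\nu}$. If $x\ne x'$, every $\zeta^\gamma$ occurring in $\chi^{\lambda,\mu}(x,x')$ has $\|\gamma\|<\|\nu\|$. In particular, $\xi_o-\zeta^\nu[o]$ is small.
\end{lem}

\begin{proof}
The first claim holds because $R(x,x)$ is a point. Let $x\neq x'$ and fix $w\in W$. Put $\deg\zeta^\gamma=\la\gamma,2w\rho^\vee\ra$. Extend $\deg$ to $\mathcal A$ by taking the maximum over monomials, and then to the fraction field. We must show that $\deg\chi^{\lambda,\mu}(x,x')<\|\nu\|$.

Take a log compactification $\varphi:\overline Z\to Y$ of $Z=R(x,x')$, and write $\varphi^*(\Delta_x^\lambda-\Delta_{x'}^\mu)=\sum d_kD_k$. We apply the holomorphic Lefschetz formula to \eqref{E:twisted}. Let $K$ be a fixed component of $\overline Z$, and let $\gamma_j$ be the weights of the components of a point of $\varphi(K)$. The fractional line bundle $\zeta^{x\lambda-x'\mu}\cO(\sum d_kD_k)=\varphi^*\cO(\nu)$ has character $\zeta^{\gamma_K}$ on $K$, where $\gamma_K=\sum\nu_j\gamma_j$.

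The contribution of $K$ is therefore $\zeta^{\gamma_K}$ times an integral over $K$. The integrand is a class in $H^*(K;\Q(t))$ times a product of factors
\[ \frac{1-tL}{1-L}\qquad\text{or}\qquad\frac{(1-t)L^{\varepsilon_k}}{1-L},\quad \varepsilon_k=1+d_k-\lceil d_k\rceil\in(0,1]. \]
There is one factor for each conormal Chern root $L=\zeta^\beta\exp(h)$, with $\beta\ne0$ and $h$ nilpotent. The second kind occurs for the conormal lines of the divisors $D_k\supset K$. All Taylor coefficients in $h$ of these factors have degree $\le0$. For the second kind they have degree $<0$ when $\deg\zeta^\beta<0$.

We have $\deg\zeta^{\gamma_K}\le\|\nu\|$. Equality holds only if $\varphi(K)$ lies in the locus $Y_w\subset Y$ where each $f_j$ has $T$-weight $w\omega_j$. It remains to show that in this case some $D_k\supset K$ has a conormal character of negative degree.

A point of $\mathcal M\cap Y_w$ defines the constant map to $wP$, so it is one of the fixed points $p_{x''}$. Hence $Z\cap Y_w=\emptyset$ and $\varphi^{-1}(Y_w)\subset\bigcup D_k$. At a point of $K$, choose local parameters which are $\widehat T$-eigenfunctions and which include equations of the $D_k$ through that point. The parameters of negative degree generate a prime ideal $I$ in the completed local ring. Expanding in power series, one sees that $I$ contains every eigenfunction of negative degree.

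Locally, $Y_w$ is cut out by ratios of homogeneous coordinates, and these are eigenfunctions of negative degree. So the zero locus of $I$ lies in $\varphi^{-1}(Y_w)$, hence in some $D_k$. The parameter defining this $D_k$ belongs to $I$, so it has negative degree. In particular it vanishes on $K$.
\end{proof}

\subsection{The operator of a translation}
Let $\cV_x$ be the set of series in which the coefficient of each $[x']$ lies in $\zeta^{x\lambda-x'\mu}\Z[t^{\pm1}][\widehat\Lambda]$. It contains $\xi_x$. For a monomial $\zeta^\gamma[x']\in\cV_x$, with $\phi=\phi_i^\lambda(x)$ and $\psi=\psi_i^\mu(x')$,
\begin{equation}\label{E:monomial}
\cT^L_{i,x}(\zeta^\gamma[x'])=c_i(x')\zeta^{s_i\gamma}[s_ix']+(1-t)\,\zeta^\gamma\,\frac{\zeta_i^{\psi-\la\gamma,\alpha_i^\vee\ra}-\zeta_i^{\phi}}{1-\zeta_i}\,[x'].
\end{equation}
The two exponents in the numerator differ by an integer. Up to sign, the fraction is therefore a sum of powers of $\zeta_i$, running from the smaller exponent to the larger exponent minus one. It follows that $\cT^L_{i,x}$ maps $\cV_x$ to $\cV_{s_ix}$. Since $\phi,\psi\in[0,1]$, \emph{all weights in \eqref{E:monomial} lie on the segment $[\gamma,s_i\gamma]$}.

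Let $\tau=(id,-2\rho^\vee)\in\Waf$, and fix a reduced word $\tau=s_{i_l}\cdots s_{i_1}$. Put $x_k=s_{i_k}\cdots s_{i_1}o$ and $N=\sum_{\alpha\in\Phi_P^+}\la\alpha,2\rho^\vee\ra$. Define
\[ \cT_\tau^L=\cT^L_{i_l,x_{l-1}}\cdots\cT^L_{i_1,x_0},\qquad \cY=t^{-N}q^{\|\nu\|}Q^{2\rho^\vee}\cT_\tau^L:\ \cV_o\to\cV_o. \]
The roots $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are the inversions of $\tau$, namely
\begin{equation}\label{E:inv} \alpha+n\delta,\qquad \alpha\in\Phi^+,\quad 0\le n<\la\alpha,2\rho^\vee\ra. \end{equation}
So $x_k>x_{k-1}$, except for the $N$ steps with $\alpha\in\Phi_P^+$, where $x_k=x_{k-1}$. As $x_l=o-2\rho^\vee$, Theorem \ref{thm:rec} and \eqref{E:transl} give
\begin{equation}\label{E:fixed} \cY\,\xi_o=\xi_o. \end{equation}

\begin{prop}\label{prop:unique}
Suppose that $\Theta\in\cV_o$ is fixed by $\cY$, and that $\Theta-\zeta^\nu[o]$ is small. Then
\[ \Theta=\lim_{n\to\infty}\cY^n(\zeta^\nu[o])=\xi_o, \]
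where the coefficient of each $[x']$ converges $q$-adically.
\end{prop}

\begin{proof}
By \eqref{E:fixed} and Lemma \ref{lem:small}, the series $\xi_o$ satisfies the hypotheses. So it suffices to prove that $\cY^n\Theta'\to0$ for every small $\Theta'\in\cV_o$.

Let $\zeta^{\gamma'}[x'']$ occur in $\cT_\tau^L(\zeta^\gamma[x'])$. By \eqref{E:monomial} and induction along the word, $\gamma'$ lies in the convex hull of $\{g\gamma:g\le\tau\}$, and $x''=gx'$ for some $g\le\tau$. Here $\le$ is the usual Bruhat order on $\Waf$.

This order induces the dominance order on $W\backslash\Waf/W$; see \cite[\S2.7]{Mac}. So if $(w,a)\le\tau$, then $a$ is in the convex hull of $W\cdot2\rho^\vee$. Such an element lowers the $\delta$-coefficient of $\gamma$ by at most $\|\gamma\|$. It lowers the $j$-th coordinate of the $\Z^J$-component of $x'$ by at most $\la\omega_j,2\rho^\vee\ra$.

Consequently, on a monomial $\zeta^\gamma[(v,b)]$ the operator $\cY$ does not increase $\|\gamma\|$, does not decrease any $b_j$, and raises the exponent of $q$ by at least $\|\nu\|-\|\gamma\|$. A given coefficient of $\cY^n\Theta'$ thus depends only on a finite set of monomials of $\Theta'$, independent of $n$. On this set $\|\nu\|-\|\gamma\|$ has a positive minimum, so the $q$-adic order of the coefficient tends to infinity.
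\end{proof}

\begin{thm}\label{thm:gen}
Let $\lambda,\mu$ be arbitrary slopes. Put $o_n=o+2n\rho^\vee$, and let $\iota_n\in\mathbb K$ be the class of the point $p_{o_n}$. Then
\[ \bMC^{\lambda,\mu}(o)=\lim_{n\to\infty}\ t^{-nN}(\cT_\tau^L)^n\big(\zeta^{o_n(\lambda-\mu)}\iota_n\,[o_n]\big). \]
Here convergence means that each coefficient converges $q$-adically after applying $\chi(\cO(\omega)\cdot-)$, for every integral $\omega$ such that $\omega+\lambda-\mu$ is ample. Up to a power of $t$, every $\bMC^{\lambda,\mu}(x)$ is obtained from this series by finitely many left DL operators.
\end{thm}

\begin{proof}
By \eqref{E:shiftslope}, we may assume that $\omega=0$ and that $\nu=\lambda-\mu$ is ample. The Euler characteristic of the $n$-th term is then $\cY^n(\zeta^\nu[o])$, and Proposition \ref{prop:unique} applies. The last claim follows from Theorem \ref{thm:rec}, since $\Waf$ is transitive on $\cW$.
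\end{proof}

\section{A positive formula in every degree}
In this section we solve the recursion. Again $\nu=\lambda-\mu$ is ample.

\subsection{Chains}
A \emph{wall} $(\beta,k)$, for $\beta\in\Phi^+$ and $k\in\Z$, is the hyperplane $\la\,\cdot\,,\beta^\vee\ra=k$ in $\Lambda_{\mathbb R}$. Choose a sufficiently small $\epsilon>0$, and then a sufficiently small, generic, regular dominant $\eta$. Put
\[ \pi_0=\lambda-\epsilon\nu+\eta,\qquad \pi_1=\mu+\epsilon\nu+\eta. \]
The segment from $\pi_0$ to $\pi_1$ crosses exactly the walls with $\la\mu,\beta^\vee\ra<k<\la\lambda,\beta^\vee\ra$, one at a time. We list them in the order of crossing.

A \emph{chain} starting at $g_0=(u_0,a_0)\in\Waf$ consists of a subsequence $(\beta_1,k_1),\dots,(\beta_p,k_p)$ of this list, with $p\ge0$, and of positive affine roots $\gamma_m=n_m\delta-u_{m-1}\beta_m$. Here, by \eqref{E:refl},
\[ g_m=(u_m,a_m):=s_{\gamma_m}g_{m-1}=(u_{m-1}s_{\beta_m},\,a_{m-1}+n_m\beta_m^\vee). \]
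Put $h_m=\frac12(\ell_\infty(g_{m-1})-\ell_\infty(g_m)-1)$. This integer is nonnegative. For $n_m=0$ this holds because $u_{m-1}\beta_m<0$, and for $n_m>0$ because $\ell(s_\beta)\le2\la\rho,\beta^\vee\ra-1$. No $\beta_m$ lies in $\Phi_P^+$, so only finitely many chains have given $g_0$ and $g_po$.

\begin{thm}\label{thm:formula}
Let $x,x'\in\cW$, and choose any $g_0\in\Waf$ with $g_0o=x$. Then
\[ \chi^{\lambda,\mu}(x,x')=\zeta^{x\lambda-x'\mu}\sum\ \prod_{m=1}^p(1-t)\,t^{h_m}\zeta^{k_m\gamma_m}, \]
where the sum is over the chains starting at $g_0$ with $g_po=x'$. In particular, each character has its coefficient in $\Z_{\ge0}[-y,1+y]$.
\end{thm}

\subsection{Crossing one wall}
We use series $\sum f_g[g]$ indexed by $g=(w,a)\in\Waf$, with $f_g\in\mathcal A$, in which the coordinates of $a$ in the simple coroots are bounded below. Put $c_i(g)=1$ if $\la g\rho,\alpha_i^\vee\ra>0$, and $c_i(g)=t$ otherwise. For $\pi\in\Lambda_{\mathbb R}$ lying on no wall, define
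\[ S_i^\pi(f[g])=s_i(f)\Big(c_i(g)(1-\zeta_i)[s_ig]+(1-t)\zeta_i^{\lceil\la g\pi,\alpha_i^\vee\ra\rceil}[g]\Big). \]
For a wall $(\beta,k)$, define an $\mathcal A$-linear operator by
\[ \cR_{\beta,k}[g]=[g]+(1-t)\sum_\gamma t^{(\ell_\infty(g)-\ell_\infty(s_\gamma g)-1)/2}\,\zeta^{k\gamma}[s_\gamma g], \]
where $g=(w,a)$ and $\gamma$ runs over the positive affine roots with $\bar\gamma=-w\beta$. It is modelled on the finite wall-crossing operators of \cite{SZZ,KW2}.

\begin{lem}\label{lem:wall}
Suppose that $(\beta,k)$ is the only wall meeting the segment $[\pi^+,\pi^-]$, and that $\la\pi^+,\beta^\vee\ra>k>\la\pi^-,\beta^\vee\ra$. Then $\cR_{\beta,k}S_i^{\pi^+}=S_i^{\pi^-}\cR_{\beta,k}$ for all $i$.
\end{lem}

\begin{proof}
Put $b_g=t^{-\ell_\infty(g)/2}[g]$, $C=t^{-1/2}-t^{1/2}$ and $S^\pm=t^{-1/2}S_i^{\pi^\pm}$. Write $n_\pm(g)=\lceil\la g\pi^\pm,\alpha_i^\vee\ra\rceil$ and $\cR=\cR_{\beta,k}$. By \eqref{E:length},
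\[ S^\pm b_g=(1-\zeta_i)b_{s_ig}+C\zeta_i^{n_\pm(g)}b_g,\qquad \cR b_g=b_g+C\sum_\gamma\zeta^{k\gamma}b_{s_\gamma g}. \]
Both sides of the claim are $s_i$-semilinear, so we compare them on $b_g$, where $g=(w,a)$.

First let $w\beta\ne\pm\bar\alpha_i$. Then $s_i$ maps the set of roots $\gamma$ for $g$ bijectively to that for $s_ig$. On $g$ and on each $s_\gamma g$, the functions $n_+$ and $n_-$ have a common value $n$, which can be computed at the point $\pi$ where the segment meets the wall. Comparing terms, the claim reduces to
\[ n(g)\alpha_i+k\gamma=n(s_\gamma g)\alpha_i+k\,s_i\gamma. \]
This holds because $s_\gamma g\pi=g\pi+k\gamma$.

In the remaining case, let $b_0,b_1$ be the basis vectors of $g$ and $s_ig$, labelled so that $w\beta=\bar\alpha_i$ for $b_0$. Then $(n_+,n_-)$ is $(k+1,k)$ on $b_0$ and $(-k,1-k)$ on $b_1$. The operator $Z:b_{(w,a)}\mapsto q^kb_{(w,a+\beta^\vee)}$ commutes with $S^\pm$, and
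\[ \cR b_0=b_0+\frac{C\zeta_i^{-k}Z}{1-Z}\,b_1,\qquad \cR b_1=b_1+\frac{C\zeta_i^{k}}{1-Z}\,b_0. \]
Substituting, we find
\begin{align*}
\cR S^+b_0&=\frac{C\zeta_i^k(1-\zeta_iZ)}{1-Z}\,b_0+\Big(1-\zeta_i+\frac{C^2\zeta_iZ}{1-Z}\Big)b_1=S^-\cR b_0,\\
\cR S^+b_1&=\Big(1-\zeta_i+\frac{C^2}{1-Z}\Big)b_0+\frac{C\zeta_i^{-k}(1-\zeta_iZ)}{1-Z}\,b_1=S^-\cR b_1.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
Let $\cR$ be the composition of the operators $\cR_{\beta,k}$, applied in the order of the list. By Lemma \ref{lem:wall}, $\cR S_i^{\pi_0}=S_i^{\pi_1}\cR$. Put $\pr(f[g])=\zeta^{-g\mu}f[go]$, and
\[ \Xi_g=\zeta^{g\lambda}\pr(\cR[g]). \]
The theorem asserts that $\Xi_g=\xi_{go}$.

\emph{Step 1: the recursion.} Let $x=go$. If $s_ix\ne x$, then $c_i(g)=c_i(x)$, and the choice of $\pi_0,\pi_1$ gives
\[ \lceil\la g\pi_0,\alpha_i^\vee\ra\rceil=\la x\lambda,\alpha_i^\vee\ra+\phi_i^\lambda(x),\qquad \lceil\la g\pi_1,\alpha_i^\vee\ra\rceil=\la x\mu,\alpha_i^\vee\ra+\psi_i^\mu(x). \]
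If $s_ix=x$, both ceilings are $0$ when $c_i(g)=t$, and both are $1$ when $c_i(g)=1$. Note that
\begin{equation}\label{E:two} t(1-\zeta_i)+(1-t)=(1-\zeta_i)+(1-t)\zeta_i. \end{equation}
So in all cases $\pr\circ S_i^{\pi_1}=\Sigma_i^\mu\circ\pr$. It follows that
\begin{equation}\label{E:Xirec} \Sigma_i^\mu\,\Xi_g=c_i(g)(1-\zeta_i)\,\Xi_{s_ig}+(1-t)\zeta_i^{\phi}\,\Xi_g. \end{equation}
Here $(c_i(g),\phi)=(c_i(x),\phi_i^\lambda(x))$, with one exception: if $s_ix=x$ and $\la g\rho,\alpha_i^\vee\ra>0$, the pair is $(1,1)$.

By Theorem \ref{thm:rec} and \eqref{E:two}, the series $\xi_{go}$ also satisfy \eqref{E:Xirec}. This relation determines $\Xi_{s_ig}$ from $\Xi_g$. It is therefore enough to prove that $\Xi_{w_P}=\xi_o$, where $w_P$ is the longest element of $W_P$. Clearly $\Xi_{w_P}\in\cV_o$. We check the hypotheses of Proposition \ref{prop:unique}.

\emph{Step 2: $\Xi_{w_P}$ is fixed by $\cY$.} Apply \eqref{E:Xirec} along the word for $\tau$, starting from $w_P$. The exceptional case never occurs, by \eqref{E:inv} and because $\la w_P\rho,\alpha^\vee\ra<0$ for $\alpha\in\Phi_P^+$. Hence $\cT_\tau^L\Xi_{w_P}=t^N\Xi_{\tau w_P}$.

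Now $\tau w_P=(w_P,-2w_P\rho^\vee)$, and $2w_P\rho^\vee$ has the same degree as $2\rho^\vee$. Since $\cR$ commutes with the shifts $(w,a)\mapsto(w,a+a')$, we get $\Xi_{\tau w_P}=q^{-\|\nu\|}Q^{-2\rho^\vee}\Xi_{w_P}$, as required.

\emph{Step 3: smallness.} The empty chain contributes $\zeta^\nu[o]$. Consider a chain with $p>0$. It ends in a degree $b\ge0$, since all $n_m\geq0$. Define $\vartheta_m$ by $\la\mu+\vartheta_m\nu,\beta_m^\vee\ra=k_m$, so that
\[ 1=:\vartheta_0>\vartheta_1\ge\dots\ge\vartheta_p>\vartheta_{p+1}:=0. \]
Then $k_m\gamma_m=(g_m-g_{m-1})(\mu+\vartheta_m\nu)$, and the weight of the chain is
\[ \gamma=g_0\lambda-g_p\mu+\sum_{m=1}^pk_m\gamma_m=\sum_{m=0}^p(\vartheta_m-\vartheta_{m+1})\,g_m\nu. \]
Each form $\la\,\cdot\,,2w\rho^\vee\ra$ has a unique maximum on $W\nu$. So $\|\gamma\|<\|\nu\|$ unless $\bar\gamma=u_0\nu=u_p\nu$. Suppose that these equalities hold.

Let $\varrho=\varrho_1\cdots\varrho_p$, where $\varrho_m$ is the reflection of $\Lambda_{\mathbb R}$ in the wall $(\beta_m,k_m)$. The linear part of $\varrho$ is $w=u_0^{-1}u_p$, and $\bar\gamma=u_0(\lambda-\varrho\mu)$. Thus $\varrho\mu=\mu$ and $w\nu=\nu$, which gives $\varrho\pi_1=\mu+\epsilon\nu+w\eta$. Every wall in the list separates this point from $\pi_0$.

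On the other hand, fold the segment $[\pi_0,\pi_1]$ by applying $\varrho_1\cdots\varrho_m$ to the part between the $m$-th and the next chosen crossing, or the endpoint. The result is a path from $\pi_0$ to $\varrho\pi_1$ which has $p$ fewer wall crossings than the segment. This is a contradiction. Hence $\Xi_{w_P}-\zeta^\nu[o]$ is small, and the theorem follows. \qed

\begin{example}
Let $G/P=\bP^1$, $\lambda=2\omega_1$, $\mu=0$ and $x'=(s_1,2)$. The only wall in the list is $(\alpha_1,1)$. There is one chain from $id$ to $x'$, and it has $n_1=2$ and $h_1=1$. Thus $\chi^{\lambda,0}(o,x')=t(1-t)q^2$.

We can check this directly. We have
\[ R(o,x')=\{[f_0+f_1z:f_2z+f_3z^2]\mid f_0f_3\ne0,\ f_0f_3\ne f_1f_2\}\subset\bP^3. \]
After tensoring with $\cO(2)$, the class of the open set $f_0f_3\ne0$ has Euler characteristic $(1-t)q^2$. The class of its intersection with the quadric, a two-dimensional torus, gives $(1-t)^2q^2$. The difference is $t(1-t)q^2$.
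\end{example}

\section{Poincar\'e duality and wall-crossing}
In this section we compare the classes for different slopes. In degree zero, results of this kind appear in \cite{MNS,MNS2,SZZ,KW2}. Call a slope $\kappa$ \emph{generic} if $\la\kappa,\beta^\vee\ra\notin\Z$ for all $\beta\in\Phi^+\setminus\Phi_P^+$.

\begin{thm}\label{thm:wall}
Let $\kappa$ be a generic slope, and let $\lambda,\mu$ be arbitrary slopes.

(a) For all $x,x''\in\cW$, there is a finite expansion in $\mathbb K$:
\[ MC^{\lambda,\mu}(x,x'')=\sum_{x'\in\cW}\chi^{\lambda,\kappa}(x,x')\,MC^{\kappa,\mu}(x',x''). \]

(b) The matrix $\big(\chi^{\kappa,\kappa}(x,x')\big)$ is the identity matrix.
\end{thm}

\begin{proof}
The sum is finite because the $\Z^J$-component of $x'$ lies between those of $x$ and $x''$. We first prove the matrix identity
\begin{equation}\label{E:glue} \chi^{\lambda,\mu}=\chi^{\lambda,\kappa}\,\chi^{\kappa,\mu} \end{equation}
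when $\lambda-\kappa$ and $\kappa-\mu$ are ample. As $\kappa$ is generic, $\phi_i^\kappa=\psi_i^\kappa$ by \eqref{E:table}. So Theorem \ref{thm:rec} says that the $\mathcal A$-linear map $\Psi:[x']\mapsto\xi_{x'}^{\kappa,\mu}$ satisfies $\Sigma_i^\mu\Psi=\Psi\Sigma_i^\kappa$. Therefore the series $\Theta_x=\Psi(\xi_x^{\lambda,\kappa})\in\cV_x$ satisfy the same recursion as $\xi_x^{\lambda,\mu}$. They also satisfy \eqref{E:transl}, so $\cY\Theta_o=\Theta_o$.

Since $\|\lambda-\kappa\|+\|\kappa-\mu\|=\|\lambda-\mu\|$, Lemma \ref{lem:small} shows that $\Theta_o-\zeta^{\lambda-\mu}[o]$ is small. Proposition \ref{prop:unique} gives $\Theta_o=\xi_o^{\lambda,\mu}$. The recursion then gives \eqref{E:glue}.

Now let $\lambda$ be arbitrary, with $\kappa-\mu$ still ample. By \eqref{E:shiftslope} and the previous case, the class
\[ MC^{\lambda,\mu}(x,x'')-\sum_{x'}MC^{\lambda,\kappa}(x,x')\,\chi^{\kappa,\mu}(x',x'') \]
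pairs to zero with every sufficiently ample $\cO(\omega)$. So it vanishes, and \eqref{E:glue} holds for all $\lambda$.

Finally let $\mu$ be arbitrary. Pairing (a) with a sufficiently ample $\cO(\omega)$ gives \eqref{E:glue} for the slopes $\lambda$ and $\mu-\omega$, which we have just proved. This proves (a).

For (b), take $\mu=\kappa$, and take $\lambda$ close to $\kappa$ with $\lambda-\kappa$ ample. The list of walls is empty, so by Theorem \ref{thm:formula} the matrix $\chi^{\lambda,\kappa}$ is diagonal and invertible. Cancelling it in \eqref{E:glue} proves the claim.
\end{proof}

By \eqref{E:shiftslope}, the case $\lambda=\kappa+\omega$ of part (a) is a Chevalley formula for multiplication by any line bundle $\cO(\omega)$. For ample $\omega$, its coefficients are given by Theorem \ref{thm:formula}.

\end{document}
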